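# Bounded axisymmetric Navier–Stokes flows in a staircase cusp: short proofs and an obstruction at the edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. S. Zhang stated that the axisymmetric Navier–Stokes equations with Navier slip have global bounded finite energy solutions in a staircase cusp of thickness $r^\beta$, $1<\beta\le1.1$. We do not prove this statement at full strength. We show that the regularity proposition on which its original proof rests is false, and we give short proofs of two substitutes. For $\beta>3/2$, the conclusion holds exactly as stated. For every $\beta>1$, there is a global solution that is bounded away from the re-entrant edges, and bounded everywhere if it lies in the energy space. Neither result requires small data.

## 1. Introduction

Fix $\beta>1$ and use cylindrical coordinates $(r,\theta,z)$. Define the *terraces*
$$S_j=(R_j,2R_j)\times(0,h_j),\qquad R_j=2^{-j},\quad h_j=2^{-\beta(j-1)},\quad j\ge1 .$$
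For $2\le m\le\infty$, let $D_m$ be the interior of $\bigcup_{j\le m}\overline{S_j}$, identified with its solid of revolution. Put $h=h_j$ on $S_j$. The corners $(R_j,h_{j+1})$, $j<m$, have angle $3\pi/2$. Let $\rho$ be the distance to these re-entrant corners.

All fields are axisymmetric. With $\mathbb Sv$ the symmetric gradient, we study
$$v_t+v\cdot\nabla v+\nabla P=\Delta v,\quad \operatorname{div}v=0\ \text{ in }D_m,\qquad v\cdot n=0,\quad(\mathbb Sv\,n)_{\tan}=0\ \text{ on }\partial D_m .$$
Write $v=b+v_\theta e_\theta$ and $\omega=\partial_zv_r-\partial_rv_z$. On each face, the slip condition for $b$ reads $b\cdot n=0$, $\omega=0$.

We distinguish two kinds of weak solution, defined precisely in Section 3.

- A *finite energy solution* lies in $L^\infty_tL^2\cap L^2_tH^1$.
- A *vorticity solution* has $\omega\in L^\infty_tL^2\cap L^2_tH^1_0$, but $b$ need not lie in $H^1$.

As in [Z], the data class $C^2_{nb}$ consists of fields $v_0$ on $D_\infty$, of finite $C^2$ norm, for which there are divergence-free $v_0^m\in C^2(\overline{D_m})$ satisfying the slip condition with $\|v_0-v_0^m\|_{C^2(D_m)}\to0$.

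### Previous results

Ladyzhenskaya [La] proved global regularity in domains away from the axis. Zhang [Z, Theorem 1.2] stated:

**(Z)** *If $1<\beta\le1.1$ and $v_0\in C^2_{nb}$, there is a finite energy solution on $D_\infty$ that is bounded on every finite time interval.*

Later papers treat the exterior of a cone [LP, LYZ] and a cylinder [C] under smallness assumptions. Those domains have no re-entrant edges, so the obstruction below does not concern them. I know of no other proof of (Z), and of no correction to [Z].

### New results

**Theorem 1.** *Let $\beta>1$ and $v_0\in C^2_{nb}$. There is a global vorticity solution on $D_\infty$ such that, for every $T$,*
$$|v_\theta|\le C_T,\qquad |b|\le C_T(1+h/\rho)\qquad\text{on }D_\infty\times(0,T).$$
*If this solution lies in $L^2(0,T;H^1)$, it is a bounded finite energy solution on $(0,T)$.*

Thus (Z) would follow if vorticity solutions lay in $L^2_tH^1$. Proposition 2.2 of [Z] asserts that, for finite $m$ and every admissible datum, $D_m$ carries a vorticity solution in $L^2_tH^1$. This is false.

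**Theorem 2.** *Let $\beta>1$ and $2\le m<\infty$. There is $v_0=\sigma e_\theta$, $\sigma\in C_c^\infty(D_m)$, such that no vorticity solution with this datum lies in $L^2(0,T;H^1)$ for any $T>0$. For $m=\infty$, the same holds for the solution constructed in Theorem 1.*

The error is in Step 4.1 of the proof of that proposition. It applies $W^{2,s}$ estimates, with $s$ close to $3/2$, to mixed Dirichlet–Neumann problems. At an angle $3\pi/2$ such problems have the singular solution $\rho^{1/3}\sin(\vartheta/3)$, where $\vartheta$ is the polar angle at the corner. This function lies in $W^{2,s}$ only for $s<6/5$. Theorem 2 is a fluid version of the Sapondzhyan paradox for hinged plates [NS].

Finite energy solutions therefore need an argument that avoids the vorticity equation.

**Theorem 3.** *Let $v_0\in C^2_{nb}$.*

1. *If $\beta>3/2$, there is a finite energy solution on $D_\infty$ that is bounded on every finite time interval. It is unique in this class.*
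2. *For every $\beta>1$, the same holds on $[0,T]$ if either $T\le T_0(\beta,\|v_0\|_{C^2})$ or $\|v_0\|_{C^2}\le\varepsilon(\beta,T)$.*

Part 1 establishes the claim in the abstract of [Z]: there is a domain touching the axis in which all such data give globally bounded solutions. **Statement (Z) itself, for large data and long times in its stated range of $\beta$, is neither proved nor disproved here.**

### Methods and credit

We do not need the fixed point construction, Laplace transforms, conformal maps or equation for $\omega_r/r$ used in [Z]. One short iteration replaces its several Moser iterations. No result of [Z] is used.

The truncations $D_m$ and the use of vertical Poincaré inequalities come from [Z]. The unknown $\omega/r$ comes from [La, UY], and its pairing with $v_\theta^2/r$ follows [LZ]; see also [C]. The iteration is Alikakos's [A]. Theorem 3 combines a Saint-Venant type estimate, in the spirit of [LS], with division by a higher norm, as in [FGT].

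## 2. Elliptic estimates

The symbols $\|\cdot\|_p$ and $(\cdot,\cdot)$ refer to $dx=r\,dr\,dz$. The symbol $[\,\cdot\,]_p$ is the $L^p$ norm for the **planar** measure $dr\,dz$. We omit $p=2$, and a set in the subscript restricts the domain. The operators $\operatorname{div}_2$ and $\Delta_2$ are planar. The gradient of a vector field is three-dimensional, so it includes $v_r/r$ and $v_\theta/r$.

We have $r^\beta\le h\le(2r)^\beta$ and $h\le2r$. By *thinness* we mean the following fact: for each $\epsilon>0$, we have $h\le\epsilon r$ outside finitely many terraces, and on those terraces all powers of $r$ are comparable.

A divergence-free $L^2$ field tangent to the boundary has a stream function $\psi$ vanishing on the boundary:
$$b=B\psi:=r^{-1}(-\psi_ze_r+\psi_re_z),\qquad \omega=-\operatorname{div}_2(r^{-1}\nabla\psi).$$
With $L=-\Delta_2+\frac3{4r^2}$, this gives
$$L(r^{-1/2}\psi)=r^{1/2}\omega .\tag{1}$$
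Integration by parts in $z$ gives
$$\int\frac{v_r}{r}f^2\,dx=2\int\frac{\psi}{r^2}f\,\partial_zf\,dx.\tag{2}$$

Let $\omega_\varphi$ be the angular vorticity of a field $\varphi$, and set
$$a(v,\varphi)=\int\Big(\omega\,\omega_\varphi+r^2\nabla\frac{v_\theta}r\cdot\nabla\frac{\varphi_\theta}r\Big)dx .$$
Let $W_m$ be the space of divergence-free tangential $L^2$ fields on $D_m$ with $a(v,v)<\infty$. Put $V_m=W_m\cap H^1$.

**Lemma 4.** *Let $m<\infty$. The following hold with constants independent of $m$ and $j$.*

(a) *On $V_m$, $\|\nabla b\|=\|\omega\|$ and $a(v,v)=2\|\mathbb Sv\|^2$.*

(b) *On $V_m$, $[b]_{S_j}\le Ch_j[\nabla b]_{S_j}$ and $[b]_{4,S_j}^2\le C[b]_{S_j}[\nabla b]_{S_j}$.*

(c) *On $V_m$, $\|v/r\|^2+\|v\|_{H^1}^2\le C(a(v,v)+\|v\|^2)$.*

(d) *On $W_m$, for each real $s$,*
$$[r^{s-1}h^{-2}\psi]+[r^sh^{-1}b]+[r^{s-1}h^{-1}\psi]_\infty\le C_s\big([r^s\omega]+\|b\|\big).$$

*Proof.* (a) Approximate $v_r$ in $H^1$ by smooth functions vanishing near the vertical sides, and $v_z$ by smooth functions vanishing near the horizontal sides. Stokes' theorem shows that the planar Jacobian of $(rv_r,v_z)$ has integral zero. Since $\partial_r(rv_r)=-r\partial_zv_z$, we obtain
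$$-(\partial_zv_r,\partial_rv_z)=\|\partial_zv_z\|^2=\|\partial_rv_r\|^2+\|v_r/r\|^2 .$$
Expanding the squares gives $\|\omega\|^2=\|\nabla b\|^2=2\|\mathbb Sb\|^2$. The swirl contributes $r^2|\nabla(v_\theta/r)|^2$ to $2|\mathbb Sv|^2$.

(b) On vertical segments, $v_z$ vanishes at the ends and $v_r=-\psi_z/r$ has mean zero. This gives the first inequality. For the second, cut $S_j$ into rectangles of height $h_j$ and comparable width. On each, Ladyzhenskaya's inequality reads $[b]_4^2\le C[b]([\nabla b]+[b]/h_j)$. Sum and use the first inequality.

(c) Horizontal sections of $D_m$ are intervals ending at $r=1$. If $f=0$ there, then $\int f^2r\,dr\le-\int r^2f\,\partial_rf\,dr$, so $\|f\|\le\|r\partial_rf\|$. Applying this to $(1-r)f$ gives $\|f\|\le\|r\partial_rf\|+2\|rf\|$ for general $f$. Take $f=v_\theta/r$ and use (a) and (b).

(d) Put $\eta=r^{s-1-\beta}$ and test the equation for $\psi$ with $r\eta^2\psi$:
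$$[\eta\nabla\psi]^2\le C[\eta\nabla\psi][\eta\psi/r]+C[r^s\omega][\eta\psi/h].$$
The vertical Poincaré inequality gives $[\eta\psi/h]\le[\eta\nabla\psi]$. Thinness gives $[\eta\psi/r]\le\epsilon[\eta\psi/h]+C_\epsilon\|b\|$. This bounds the first two terms in (d).

For the third, use the local maximum principle up to the boundary [GT, Theorem 8.25]. If $Q$ is the part of $D_m$ within distance $h/8$ of $x$, it gives $|\psi(x)|\le C(h^{-1}[\psi]_Q+rh[\omega]_Q)$. ∎

For $v\in V_\infty$, the vertical Poincaré inequalities give $v/r,\ \psi/r^3\in L^2(dx)$. Cutting off $\psi$ and $v_\theta$ near $r=0$ therefore shows that fields vanishing near the axis are dense in $V_\infty$. Such fields lie in $V_m$ for large $m$. Hence (a)–(c) also hold for $m=\infty$.

For $x\in D_m$, put $d=c_0\min(\rho,h)$, with $c_0=c_0(\beta)$ small. Let $Q$ and $Q'$ be the parts of $D_m$ within planar distance $d$ and $d/2$ of $x$. Let $\hat S$ be the terrace containing $x$ together with its neighbours.

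**Lemma 5.** *Let $m\le\infty$ and $b\in W_m$. The following hold uniformly in $m$ and $x$.*

(a) $|b(x)|\le C\big(d^{-2}[\psi/r]_Q+d^{1/2}[\omega]_{4,Q'}\big)$.

(b) *If $b\in V_m$, then $d^{-2}[\psi/r]_Q\le C[\nabla b]_{\hat S}$.*

(c) *If $(\omega,\omega_\varphi)=(F,\varphi)$ for all swirl-free $\varphi\in V_m$, then*
$$d^{1/2}[\omega]_{4,Q'}\le C\big([\omega]_Q+d^{1/2}[F]_{4/3,Q}\big).$$

*Proof.* The set $Q$ is a disc cut by at most one horizontal and one vertical line. Odd reflection extends (1) to the whole disc, with potential bounded by $Cd^{-2}$. Rescale to the unit disc. The interior $W^{2,4}$ estimate for the Laplacian and the embedding $W^{2,4}\subset C^1$ give (a).

For (c), take $\varphi=B(r^{1/2}\phi)$, where $\phi$ is smooth, supported in the disc and zero on $\partial D_m$. Then $Z=r^{1/2}\omega$ satisfies
$$\int ZL\phi\,dr\,dz=\int F\cdot\nabla^\perp(r^{1/2}\phi)\,dr\,dz,\qquad\nabla^\perp=(-\partial_z,\partial_r).$$
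Odd test functions are allowed here. So the odd extension of $Z$ solves $LZ=\operatorname{div}_2F_1+F_0$ in the disc, with reflected potential and data, where $|F_1|+d|F_0|\le Cr^{1/2}|F|$. The interior $W^{1,4/3}$ estimate and the embedding $W^{1,4/3}\subset L^4$ give (c).

If $\rho\ge c_0h$, part (b) follows from $[\psi/r]_{S_j}\le h_j[b]_{S_j}$ and Lemma 4(b). Otherwise $Q$ lies in a three-quarter disc of radius $2\rho$ about a corner. Each of $\psi,v_r,v_z$ vanishes on one of its straight sides. Apply Poincaré's inequality there twice. ∎

## 3. Approximate solutions and the swirl

Set
$$N(v,\varphi)=\int\Big(\omega(v_z\varphi_r-v_r\varphi_z)-\frac{v_\theta^2}r\varphi_r-rv_\theta\,b\cdot\nabla\frac{\varphi_\theta}r\Big)dx .$$
A *weak solution* is a field $v\in L^\infty_tL^2\cap L^2_tW_m$, on each finite time interval, that attains its datum weakly and satisfies
$$\frac d{dt}(v,\varphi)+a(v,\varphi)+N(v,\varphi)=0\tag{3}$$
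for all $\varphi\in V_m$ vanishing near the axis.

It is a *finite energy solution* if $v\in L^2_tV_m$. In that case $a(v,\varphi)=2(\mathbb Sv,\mathbb S\varphi)$ and $N(v,\varphi)=(v\cdot\nabla v,\varphi)$, so (3) is the usual formulation of the slip problem.

It is a *vorticity solution* if $\omega\in L^\infty_tL^2\cap L^2_tH_0^1$. Taking $\varphi=B\phi$ with $\phi\in C_c^\infty$ gives
$$\omega_t+b\cdot\nabla\omega-\frac{v_r}r\omega=(\Delta-r^{-2})\omega+\partial_z\frac{v_\theta^2}r .\tag{4}$$

Fix $A>\|v_0\|_{C^2}$, and take $m$ finite and so large that $\|v_0^m\|_{C^2}\le A$. Since $r$ is bounded below on $D_m$, two-dimensional Galerkin arguments produce both kinds of solution with datum $v_0^m$.

**Finite energy solutions.** Use a basis of $V_m$ containing the datum. The classical planar estimates for $v$ and $v_t$ ([La]; [T, Chapter III, §3]) give a global solution with
$$u:=v_t\in C([0,T];L^2)\cap L^2(0,T;V_m),$$
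where $u$ solves the differentiated equation. Because $v_0^m$ satisfies the slip condition, $u(0)$ is the solenoidal projection of $\Delta v_0^m-v_0^m\cdot\nabla v_0^m$. Thus $\|u(0)\|\le C_0(A+A^2)$, with $C_0$ absolute.

**Vorticity solutions.** On a bounded planar Lipschitz domain, $U\in H_0^1$ satisfies $[\nabla U]_4\le C\|\Delta_2U\|_{W^{-1,4}}$ [JK, Theorem 0.5]. By (1), $W_m\subset L^4$.

Use any $H^1$ basis for the swirl. For $b$, use $B\phi_k$, where $\phi_k$ are the Dirichlet eigenfunctions of $-r\operatorname{div}_2(r^{-1}\nabla\,\cdot\,)$. Both $v$ and $B(r\omega)$ are then Galerkin test fields. The first gives the energy identity, since $N(v,v)=0$. The second gives
$$\tfrac12\tfrac d{dt}\|\omega\|^2+\|\nabla\omega\|^2\le\int\Big(\frac{v_r}r\omega^2-\frac{v_\theta^2}r\partial_z\omega\Big)dx\le C_m\big(\|b\|\|\omega\|+\|v_\theta\|_4^2\big)\|\nabla\omega\| .$$
The energy controls $\int\|v_\theta\|_4^4dt$ for fixed $m$. Gronwall's inequality and Aubin–Lions compactness now give a global vorticity solution.

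Both solutions satisfy
$$\|v(t)\|^2+2\int_0^ta(v,v)\le\|v_0^m\|^2.\tag{5}$$
Both have $b\in L^\infty_tL^4$ for fixed $m$, which is a subcritical drift in the plane. The tests with powers below are therefore justified by the usual truncation [LSU, Chapter III].

**From now on, constants depend on $\beta$ and on upper bounds for $A$ and $T$, but never on $m$.**

One computation provides all the swirl estimates. Let $|\alpha|\le1$, $p\in\{4,8,16,\dots\}$, $g=r^\alpha v_\theta$ and $f=g^{p/2}$. Test (3) with $r^\alpha g^{p-1}e_\theta$. The nonlinear term is $(1-\alpha)\int r^{-1}v_rf^2dx$. The viscous term is
$$\frac{4(p-1)}{p^2}\|\nabla f\|^2+(1-\alpha^2)\|f/r\|^2-\Big(1+\alpha-\frac{2\alpha}p\Big)\int\partial_r(f^2)\,dr\,dz .$$
The last integral is at most $\int_{r=1}f^2dz$, and the factor in parentheses before it lies in $[0,2]$. Using (2), we get
$$\frac d{dt}\|f\|^2+2\|\nabla f\|^2+p(1-\alpha^2)\Big\|\frac fr\Big\|^2\le2p\int_{r=1}f^2dz+2p(1-\alpha)\Big\|\frac{\psi f}{r^2}\Big\|\|\nabla f\| .\tag{6}$$

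**Lemma 6.** *Both approximate solutions satisfy $|rv_\theta|\le C$ on $[0,T]$. If $|\psi|\le Kr^{3/2}$ on $[0,T]$, then also $|v_\theta|\le C(K)$.*

*Proof.* Take $\alpha=1$ for the first claim and $\alpha=0$ for the second. By the trace inequality on $S_1$ and Young's inequality, the right side of (6) is at most
$$\|\nabla f\|^2+Cp^2\|f\|_{S_1}^2+C(1-\alpha)p^2\int r^{-1}f^2dx .$$
When $\alpha=0$, the term $p\|f/r\|^2$ absorbs the part of the last integral over $r<c/p$. In both cases,
$$\tfrac d{dt}\|f\|^2+\|\nabla f\|^2\le Cp^3\|f\|^2_{\{r>c/p\}} .$$

Cut the terraces meeting $\{r>\epsilon\}$ into nearly square cells of side about $c\epsilon^\beta$. Poincaré's inequality on each cell gives
$$\|f\|^2_{\{r>\epsilon\}}\le\epsilon^2\|\nabla f\|^2+C\epsilon^{-1-2\beta}\|f\|_1^2 .$$
Choose $\epsilon$ to be a small multiple of $p^{-3/2}$. Then $\frac d{dt}\|g\|_p^p\le Cp^k\|g\|_{p/2}^p$, with $k=k(\beta)$.

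Hence $Y_p=\max(A,\sup_t\|g\|_p)$ satisfies $Y_p\le(Cp^k)^{1/p}Y_{p/2}$. The product of these factors converges, and (5) bounds $Y_2$. ∎

## 4. Proof of Theorem 1

Consider the vorticity solution on $D_m$. Put $\Omega=\omega/r$ and $f=v_\theta^2/r$.

**The main estimate.** Testing (4) with $\omega/r^2$ gives
$$\tfrac d{dt}\|\Omega\|^2+\|\nabla\Omega\|^2\le\|f/r\|^2 .$$
Use (6) with $\alpha=-\frac12$ and $p=4$. Since $f\le Cr^{-3}$ by Lemma 6,
$$\tfrac d{dt}\|f\|^2+\|\nabla f\|^2+3\|f/r\|^2\le C+C\|\psi f/r^2\|^2\le C+C\|\psi/r^5\|^2.\tag{7}$$
Lemma 4(d) with $s=-\frac32$ and the vertical Poincaré inequality give
$$\|r^{-3}h^{-2}\psi\|\le C(\|\Omega/r\|+1)\le C(\|\nabla\Omega\|+1).$$
By thinness, $\|\psi/r^5\|\le\epsilon\|\nabla\Omega\|+C_\epsilon$. Adding the two differential inequalities yields
$$\tfrac d{dt}\big(\|\Omega\|^2+\|f\|^2\big)+\tfrac12\|\nabla\Omega\|^2\le C .$$
The initial values are bounded because $1/r\in L^2(D_\infty)$. Thus $\|\Omega\|$, $\|f\|$ and $\int_0^T\|\nabla\Omega\|^2$ are bounded.

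**Pointwise bounds.** Since $[\omega]\le\|\Omega\|$, Lemma 4(d) with $s=0$ gives
$$|\psi|\le Crh,\qquad[\omega]+[b/r]+[\psi/r^3]\le C.\tag{8}$$
Lemma 6 now bounds $v_\theta$. Test (4) with $\omega^3$ and put $q=\omega^2$. By (2) and (8),
$$\tfrac14\tfrac d{dt}\|q\|^2+\tfrac34\|\nabla q\|^2\le\int\Big(\frac{2\psi}{r^2}q-\frac32v_\theta^2\Omega\Big)\partial_zq\,dx\le C(1+\|q\|)\|\nabla q\| .$$
Hence $\|\omega\|_4\le C$, and so $d^{1/2}[\omega]_{4,Q'}\le C$. Lemma 5(a) and (8) give $|b|\le Ch/d\le C(1+h/\rho)$.

**The limit.** On each fixed $D_k$, the functions $v_\theta^m$ and $\omega^m$ are bounded in $L^2_tH^1$. Their equations bound their time derivatives in $L^2_tH^{-3}$. By Aubin–Lions, a diagonal subsequence of both converges in $L^2(D_k\times(0,T))$ and almost everywhere, for all $k$ and $T$. We may also assume that $b^m$ converges weakly.

Together with the $L^\infty$ bound on $v_\theta^m$ and the $L^4$ bound on $\omega^m$, this lets us pass to the limit in (3). All the bounds persist.

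**The last assertion.** Suppose the limit has $b(t)\in H^1$. Choose $\eta(r)$ equal to $1$ on $\hat S$, supported in at most five consecutive terraces, with $|\eta^{(k)}|\le C_kr^{-k}$. The vorticity of $B(\eta\psi)$ is $\eta\omega+O(|b|/r+|\psi|/r^3)$. The values of $r$ on its support are comparable, so Lemma 4(a) and (8) give $[\nabla b]_{\hat S}\le C$. Lemma 5(a),(b) then give $|b|\le C$. ∎

## 5. Proof of Theorem 2

**A constraint on $H^1$ fields.** Let $\mathcal Y=\{\omega_\varphi:\varphi\in V_m\}$. By Lemma 4(a),(b), this is a closed subspace of $L^2$.

It is a proper subspace. Take a cutoff $\eta$ equal to $1$ near one re-entrant corner, where $0<\vartheta<3\pi/2$. By (1), the field
$$B\big(r^{1/2}\eta\,\rho^{2/3}\sin(2\vartheta/3)\big)$$
has vorticity in $L^2$. Its gradient has size $\rho^{-4/3}$, so the field is not in $H^1$. A swirl-free field in $W_m$ is determined by its vorticity, since $\|b\|^2=\int\omega\psi\,dr\,dz$. So this vorticity is not in $\mathcal Y$.

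Choose $0\ne\zeta\perp\mathcal Y$ and put $Z=r^{1/2}\zeta$. Then $\int ZL\phi\,dr\,dz=0$ for all smooth $\phi$ vanishing on $\partial D_m$ and near the axis. In particular, $\zeta$ is smooth in the interior.

Suppose $\partial_z\zeta\equiv0$. Take $\phi=\phi_1(r)\phi_2(z)$ with $\phi_1\in C_c^\infty(R_j,2R_j)$ and
$$\phi_2(0)=\phi_2(h_j)=0,\qquad\int_0^{h_j}\phi_2=0,\qquad\int_0^{h_j}\phi_2''\ne0 .$$
This gives $\int Z\phi_1\,dr=0$ for all $\phi_1$ and $j$, so $\zeta=0$, a contradiction.

Thus $\partial_z\zeta$ has a strict sign on some disc. Choose a nonzero smooth $\sigma$ supported in that disc. Then
$$\big(\partial_z(\sigma^2/r),\zeta\big)\ne0.\tag{9}$$

**The evolution violates the constraint.** Let $v$ be a vorticity solution with datum $\sigma e_\theta$. We claim that $\|\omega(t)\|\le Ct$. For finite $m$, the estimates of Section 4 apply to any vorticity solution, with constants also depending on $\sup_t\|v\|$. For $m=\infty$, we prove the claim uniformly for the approximations, with $v_0^m=v_0$, and pass to the limit.

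With $f=v_\theta^2/r$, the first inequality in (7) and the bound (8) give
$$\|f(t)\|^2-\|f(0)\|^2+\int_0^t\|\nabla f\|^2\le Ct .$$
By convexity, and by (3) with the smooth compactly supported test field $r^{-2}\sigma^3e_\theta$,
$$\|f(t)\|^2-\|f(0)\|^2\ge4\int r^{-2}\sigma^3\big(v_\theta(t)-\sigma\big)dx\ge-Ct .$$
Hence $\int_0^t\|\nabla f\|^2\le Ct$. Testing (4) with $\omega$, and using (2) and (8), gives
$$\tfrac d{dt}\|\omega\|^2\le C\|\omega\|^2+2\|\nabla f\|\|\omega\| .$$
Since $\omega(0)=0$, we get $\|\omega(t)\|\le C\int_0^t\|\nabla f\|\le Ct$, as claimed.

Now integrate (4) over $(0,t)$ against a function in $C_c^\infty$. The transport, stretching and viscous terms are $O(t^2)$. Also $v_\theta(t)\to\sigma$ in $L^2$: this follows from the parabolic equation for finite $m$, and from (5) for $m=\infty$. Therefore $\omega(t)/t\to\partial_z(\sigma^2/r)$ in distributions. By the claim, the convergence is also weak in $L^2$.

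By (9), $(\omega(t),\zeta)\ne0$ for all small $t>0$. At those times $b(t)\notin H^1$. ∎

## 6. Proof of Theorem 3

We estimate the energy with a weight comparable to $1/r$, which makes it two-dimensional. Fix a smooth $w(r)>0$ with $w(r/2)=2w(r)$, such that $w'$ is supported in the middle thirds of the intervals $(R_j,2R_j)$. Then $w\approx1/r$ and $|w^{(k)}|\le C_kr^{-1-k}$.

The field $wb$ is not divergence free. We correct it by a field that is nearly a gradient.

**Lemma 7.** *Let $m<\infty$ and $b=B\psi\in V_m$. There is a swirl-free field $\gamma$ such that $wb+\gamma\in V_m$ and*
$$[\nabla\gamma]_{S_j}+h_j^{-1}[\gamma]_{S_j}\le CR_j^{-2}[b]_{S_j},\qquad|(\gamma,B\phi)|\le C\|b\|\|B\phi\|\quad\text{for all }\phi\in H^1_0(D_m).$$

*Proof.* Work on one terrace $S$, drop the index $j$, and take all norms over $S$. Let $\chi\in H_0^1(S)$ solve
$$\int_Sr^{-1}\nabla\chi\cdot\nabla\phi\,dr\,dz=-\int_Sr^{-1}w'\psi\,\partial_r\phi\,dr\,dz\qquad\text{for all }\phi\in H_0^1(S).\tag{10}$$
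Since $[\psi]\le h[\nabla\psi]\le2hR[b]$, testing with $\chi$ gives $h^{-1}[\chi]\le[\nabla\chi]\le ChR^{-1}[b]$.

Moreover $\Delta_2\chi=r^{-1}\partial_r\chi-r\partial_r(w'\psi/r)$. On a rectangle, sine series give $\chi\in H^2$ and $[\nabla^2\chi]=[\Delta_2\chi]\le CR^{-1}[b]$.

Choose $\xi\in C_c^\infty(R,2R)$, equal to $1$ on the middle half, with $|\xi^{(k)}|\le C_kR^{-k}$. On $S$ set
$$\gamma=r^{-1}w'\psi\,e_z+B(\xi\chi).$$
Then $wb+\gamma=B(w\psi+\xi\chi)$, and these pieces form a field in $V_m$. The first estimate follows from the bounds above.

If $\eta(r)$ vanishes on the support of $w'$, testing (10) with $\eta^2\chi$ gives
$$[\eta\nabla\chi]\le C[\eta'\chi]\le Ch[\eta'\nabla\chi].$$
Apply this with $k$ nested cutoffs, where $k(\beta-1)\ge1$. We obtain
$$[\nabla\chi]_{\{\xi'\ne0\}}\le C(h/R)^k[\nabla\chi]\le CR[b].$$
Finally, for $\phi\in H_0^1(D_m)$, testing (10) with $\xi\phi$ shows that
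$$\int_S\gamma\cdot B\phi\,dx=\int_Sr^{-1}\xi'(\chi\,\partial_r\phi-\phi\,\partial_r\chi)\,dr\,dz .$$
By the vertical Poincaré inequality, the absolute value is at most
$$ChR^{-2}[\nabla\chi]_{\{\xi'\ne0\}}[\nabla\phi]\le CR[b][B\phi]\le C\|b\|_S\|B\phi\|_S .$$
Sum over the terraces. ∎

Let $v$ be the finite energy solution on $D_m$, and let $u=v_t$. Put
$$E=\int w|b|^2dx,\qquad X_j=[\nabla b]^2_{S_j},\qquad X=\sum_jX_j,\qquad G=1+\|v\|_{H^1}^2 .$$
Then $E(0)\le C$. By (5) and Lemma 4(c), $\int_0^TG\,dt\le C$. Steps 1–3 hold for every $\beta>1$.

**Step 1: the weighted energy.** Test (3) with $\varphi=wb+\gamma$. Lemmas 4 and 7 give
$$\begin{aligned}
(u,\varphi)&\ge\tfrac12E'-C\|u\|,\\
a(v,\varphi)=(\nabla b,\nabla\varphi)&\ge cX-C\sum_jR_j^{\beta-1}X_j,\\
|(b\cdot\nabla b,\varphi)|=\Big|\tfrac12\int w'v_r|b|^2dx+(b\cdot\nabla\gamma,b)\Big|&\le C\sum_jR_j^{-1}[b]_{S_j}[b]^2_{4,S_j}\le C\sum_jR_j^{\beta-1}[b]_{S_j}X_j,\\
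|(v_\theta^2/r,\varphi_r)|&\le C[hv_\theta^2/r]\,X^{1/2}.
\end{aligned}$$
Therefore
$$E'+cX\le C\|u\|+C[hv_\theta^2/r]^2+C\sum_jR_j^{\beta-1}\big(1+[b]_{S_j}\big)X_j.\tag{11}$$
If the coefficients of $X_j$ in the last sum tend to zero uniformly, the last term is at most $\frac c2X+CG$.

**Step 2: the time derivative.** The differentiated equation gives
$$\tfrac12\tfrac d{dt}\|u\|^2+a(u,u)=-(b_t\cdot\nabla b,b_t)-\int\frac{v_r}ru_\theta^2\,dx+\int\frac{v_\theta}r\,b_t\cdot\nabla(ru_\theta)\,dx .$$
We bound the three terms on the right.

- By Lemma 4(b), the first is at most $CX^{1/2}\|u\|\|\nabla u\|$.
- By (2) and Lemma 4(d) with $s=0$, the second is at most $C(1+X^{1/2})\|u\|\|\nabla u\|$.
- By Lemma 6, the third is at most $C\|b_t/r\|\|\nabla u\|$. Lemma 4(b) and thinness give $\|b_t/r\|\le\epsilon\|\nabla u\|+C_\epsilon\|u\|$.

Hence
$$\tfrac d{dt}\|u\|^2+c\|u\|_{H^1}^2\le C(1+X)\|u\|^2.\tag{12}$$

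Next test (3) with $u$. Lemma 4(b) gives $\|b\|_4^4\le CEG$, and Lemma 6 controls the swirl terms. Thus
$$\|u\|^2\le C\big(\|\nabla v\|+\|b\|_4^2+\|v/r\|\big)\|u\|_{H^1}\le C\sqrt{G(1+E)}\,\|u\|_{H^1}.\tag{13}$$

**Step 3: if $\|u\|\le K$ on $[0,T']$, with $T'\le T$, then $G+X+\|v\|_\infty\le C(K)$ there.** In this step, constants also depend on $K$.

The identity $a(v,v)=-(u,v)$ bounds $G$. Lemma 4(d) with $s=\frac12$ gives $|\psi|\le Cr^{3/2}$, so Lemma 6 bounds $v_\theta$. Moreover,
$$[b]_{S_j}\le Ch_jR_j^{-1/2}\|\nabla b\|\le C,\qquad|E'|\le C\|u\|\|b/r\|\le C .$$
Thus (11) gives $X\le C$. Lemma 4(b) then gives $[b]_4\le C$.

The hypothesis of Lemma 5(c) holds with $F=-b_t-b\cdot\nabla b+r^{-1}v_\theta^2e_r$. By Hölder's inequality and $d\le r$,
$$d^{1/2}[F]_{4/3,Q}\le C\big(dr^{-1/2}\|u\|+d^{1/2}[b]_4X^{1/2}+d^2/r\big)\le C .$$
The three parts of Lemma 5 now give $|b|\le C$.

**Step 4: the bound on $\|u\|$ for $\beta>3/2$.** By (5), $[b]_{S_j}\le CR_j^{-1/2}$. The coefficients in (11) are therefore $O(R_j^{\beta-3/2})$, and they tend to zero. Also $h\le Cr^{3/2}$ and Lemma 6 give $[hv_\theta^2/r]\le C\|v_\theta/r\|$. So
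$$E'+cX\le C\|u\|+CG.\tag{14}$$

Put $y=1+\|u\|^2$ and $\Lambda=\|u\|_{H^1}^2/y$. From (12) and (13),
$$(\log y)'+c\Lambda\le C(1+X),\qquad\|u\|\le1+\frac{\|u\|^2}{\sqrt y}\le1+C\sqrt{G(1+E)\Lambda}.$$
Add $\kappa$ times the first inequality to (14), with $\kappa>0$ small enough that $X$ is absorbed. Then use the second inequality and Young's inequality to absorb $\Lambda$. The result is
$$\frac d{dt}\big(E+\kappa\log y\big)\le CG\,(1+E).$$
Since $\int_0^TG\le C$, Gronwall's inequality bounds $y$ on $[0,T]$.

**Step 5: the bound on $\|u\|$ in part 2.** Let $K=1+C_0(A+A^2)$. As long as $\|u\|\le K$, Step 3 and (12) give
$$\|u(t)\|\le C_0(A+A^2)e^{Ct}.$$
The right side stays below $K$ on $[0,T]$ if $T$ is small in terms of $A$, or if $A$ is small in terms of $T$. By continuity, $\|u\|\le K$ on $[0,T]$.

**Step 6: limit and uniqueness.** In either case, Step 3 bounds $v^m$ in $L^\infty_t(H^1\cap L^\infty)$, and $v_t^m$ is bounded in $L^\infty_tL^2$. A subsequence converges in $C([0,T];L^2(D_k))$ for every $k$. Its limit is a bounded finite energy solution on $D_\infty$.

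For bounded finite energy solutions, (3) extends by density to all $\varphi\in V_\infty$. The difference $\delta$ of two such solutions satisfies
$$\tfrac12\tfrac d{dt}\|\delta\|^2+a(\delta,\delta)\le C\|\delta\|\|\nabla\delta\| .$$
Lemma 4(c) and Gronwall's inequality give uniqueness. In part 1, the solutions for different $T$ therefore agree and define a global solution. ∎

**What remains open.** By Steps 3 and 6, statement (Z) would follow from a bound on $\|v_t^m\|$ that is uniform in $m$. For $\beta\le1.1$, the energy inequality does not make the coefficient $R_j^{\beta-1}[b]_{S_j}$ in (11) small. By Theorem 2, the vorticity estimate of Section 4 is not available for general finite energy solutions. I do not know how to close this gap.
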